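# A Grid-Free Proof of the Parameterised Intractability of Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreutzer proved that $\mathrm{MSO}_2$ model checking is not in XP on any rich and constructible class of graphs that is closed under colourings and has tree-width not bounded by $\log^{16} n$, unless SAT has a sub-exponential algorithm. If no poly-logarithmic bound holds, the whole polynomial-time hierarchy can take the place of SAT.

We give a short proof that uses no grids, minors, brambles or simulations of Turing machines. Its graph-theoretic tools are depth-first search and Menger's theorem. The proof does not need constructibility, and it replaces the exponent $16$ by any constant greater than $1$. This threshold is optimal.

## 1 Introduction

By Courcelle's theorem [6], every sentence of *monadic second-order logic with edge set quantification* ($\mathrm{MSO}_2$) can be evaluated in linear time on graphs of bounded tree-width. Kreutzer [14] proved a partial converse: on coloured graphs, even poly-logarithmic tree-width makes the problem intractable, under standard assumptions. The purpose of this paper is to prove his theorem by elementary means.

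Fix a finite set $\Gamma$ of edge and vertex colours. A class $\mathcal C$ of $\Gamma$-coloured graphs is *closed under colourings* if membership in $\mathcal C$ depends only on the underlying graph. The problem $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ asks whether a given $G\in\mathcal C$ satisfies a given sentence $\varphi$. It is in XP if it can be solved in time $|G|^{f(|\varphi|)}$ for some computable $f$. A problem outside XP is in particular not fixed-parameter tractable.

As in [14], the class has to supply graphs of large tree-width. It is *rich for $c$* if there are a non-constant polynomial $p$ and an algorithm which, for every large enough $n$, computes in time polynomial in $|G_n|$ a graph $G_n\in\mathcal C$ with
$$\operatorname{tw}(G_n)=\Theta(p(n))\qquad\text{and}\qquad \operatorname{tw}(G_n)>\log^c|G_n| .$$
Definition 3.12 of [14] writes $\mathcal O(p(n))$, which we read as an order of magnitude. A mere upper bound would be met by a single clique, a case that definition is expressly meant to exclude. Later papers use a different definition, which we cover in Section 5.

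**Theorem.** *Suppose that $\Gamma$ contains an edge colour and two vertex colours. Let $\mathcal C$ be a class of $\Gamma$-coloured graphs, closed under colourings, for which $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP. Write $m$ for the input length.*

1. *If $\mathcal C$ is rich for every $c$, then every problem in the polynomial-time hierarchy can be solved in time $2^{O(m^\delta)}$ for every $\delta>0$.*
2. *If $\mathcal C$ is rich for some $c>1$, then SAT can be solved in time $2^{O(m^{1/c})}$.*

The main theorem of [14] consists of Part 1 and the case $c=16$ of Part 2, with the conclusion $2^{o(m)}$ and with the additional hypothesis that $\mathcal C$ is constructible.

**High level description of the proof.** A family of disjoint paths joining all of a set $X$ to all of a set $Y$ certifies that $|X|=|Y|$, and $\mathrm{MSO}_2$ can say that such a family exists. In a well connected part of a graph, the logic can therefore compare cardinalities. We never need to control which vertex is joined to which, or how the paths for one comparison meet those for another. The formula quantifies over the paths anew for each comparison.

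We show that a graph of tree-width at least $4n$ contains a *ruler*: a path with $n$ marked vertices on which any two equally long intervals of marks can be certified to be equally long. Depth-first search proposes a path, and Menger's theorem tests it. Each failed test yields a small separator, and if the tests kept failing, these separators would form a tree-decomposition of width less than $4n$.

We then write a propositional formula on the marks. By comparing lengths of intervals, a fixed sentence can tell whether two literals contain the same variable name. This suffices to express satisfiability.

**Earlier work.** The earlier proofs that we know all go through a two-dimensional structure. Kreutzer [14] builds on the grid-like minors of Reed and Wood [20], whose existence rests on bramble duality, the extremal function for clique minors and the Lovász Local Lemma. He defines a wall in an intersection graph of paths and simulates a Turing machine on it. Kreutzer and Tazari [16] remove constructibility by computing grid-like minors; see also the journal version [15]. Ganian et al. [10] obtain a shorter proof of a related result by taking a grid-like minor as non-uniform advice.

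One can instead invoke the polynomial grid theorem of Chekuri and Chuzhoy [5], as Amarilli, Bourhis and Senellart [1] do. The reduction is then short, but the work lies in the grid theorem, whose algorithmic versions [5, 12] are long and randomised. The results of [1, 10, 17] concern classes closed under subgraphs, and we do not reprove them.

Several of our ingredients are known. The recursion in Section 3 is the standard one for approximating tree-width [21] and for finding highly connected sets [7]. Closest to our use of it is the computation of $k$-webs in [16, Lemma 3.16]. The use of the depth-first search stack as a separating path is due to Ben-Eliezer, Krivelevich and Sudakov [2]; see also [18]. It is classical that cardinality comparison lets monadic logic define arithmetic on a linear order (see [3]), and an equal-distance predicate is used to prove NP-hardness in [4]. What we believe to be new is to obtain this comparison from disjoint paths, and thereby to dispense with grids.

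**Organisation.** Section 2 fixes notation and expresses satisfiability on words with an equal-distance predicate. Section 3 finds rulers, and Section 4 defines words on them. Section 5 derives the theorem and shows that the threshold is optimal.

## 2 Complexity of Monadic Second-Order Logic

Graphs are finite, simple and undirected. We write $|G|:=|V(G)|$ and $[n]:=\{1,\dots,n\}$, and logarithms are binary. A path may consist of one vertex, and *disjoint* means vertex-disjoint. A colour is interpreted by an arbitrary set of edges or of vertices. Formulas of $\mathrm{MSO}_2$ quantify over vertices, sets of vertices and sets of edges.

A *tree-decomposition* of $G$ assigns a *bag* of vertices to each node of a tree. Each edge must lie within a bag, and the nodes whose bags contain any given vertex must form a non-empty subtree. The *tree-width* $\operatorname{tw}(G)$ is the least $k$ for which all bags can have size at most $k+1$.

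A *separation* of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. We use Menger's theorem in the algorithmic form given by augmenting paths.

**Theorem 2.1** (*Menger; see* [8]). *Given $G$ and $X,Y\subseteq V(G)$ with $|X|=|Y|=k$, one can find in polynomial time either $k$ disjoint paths from $X$ to $Y$, or a separation $(A,B)$ with $X\subseteq A$, $Y\subseteq B$ and $|A\cap B|<k$.*

For odd $r$, an instance of $\Sigma_r$-SAT is a quantified Boolean formula $\exists\bar z_1\forall\bar z_2\cdots\exists\bar z_r\,\chi$ with $\chi$ in conjunctive normal form, and the question is whether it is true. Thus $\Sigma_1$-SAT is SAT. The variables in $\bar z_j$ have *level* $j$.

**Theorem 2.2** (*Stockmeyer* [22], *Wrathall* [23]). *Every problem in the polynomial-time hierarchy has a polynomial-time many-one reduction to $\Sigma_r$-SAT for some odd $r$.*

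These are the only two results quoted in the proof of the main theorem.

We write instances as words over the alphabet $\{0,1,\#\}\cup\{+_j,-_j: j\in[r]\}$. A positive or negative literal of level $j$ is written as $+_j$ or $-_j$, followed by the binary name of its variable. A clause is a concatenation of literals. The symbol $\#$ separates the clauses and also begins and ends the word.

Let $\mathrm{MSO}[D]$ be monadic second-order logic on the positions of a word, with their order, a predicate for each letter, and the predicate
$$D(x,x',y,y')\ :\Longleftrightarrow\ x'-x=y'-y\ge 0 .$$

**Lemma 2.3.** *For each odd $r$ there is a sentence $\varphi_r\in\mathrm{MSO}[D]$ that holds in an instance $w$ of $\Sigma_r$-SAT exactly when $w$ is true.*

*Proof.* Call a position carrying $+_j$ or $-_j$ an *occurrence of level $j$*. For an occurrence $x$, let $e(x)$ be the last position of the name that follows it. This position is first-order definable from $x$. Two occurrences $x,y$ of the same level belong to the same variable exactly when
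$$D(x,e(x),y,e(y))\ \wedge\ \forall u\,\forall v\,\big(x<u\le e(x)\wedge D(x,u,y,v)\to \text{$u,v$ carry the same letter}\big).$$
Assignments to $\bar z_j$ thus correspond to the sets $T_j$ of occurrences of level $j$ that are closed under this definable equivalence. With $T_j$ ranging over such sets, put
$$\varphi_r:=\exists T_1\forall T_2\cdots\exists T_r\ \vartheta .$$
Here $\vartheta$ says that between any two successive symbols $\#$ there is a position $x$ which, for some $j$, either carries $+_j$ and lies in $T_j$, or carries $-_j$ and lies outside $T_j$. □

## 3 Rulers in Graphs

For $X,Y\subseteq V(G)$, write $X\sim Y$ if $|X|=|Y|$ and there are $|X|$ disjoint paths from $X$ to $Y$. Write $X\approx Y$ if $X\sim X'\sim Y'\sim Y$ for some $X',Y'\subseteq V(G)$. Both relations are symmetric and imply $|X|=|Y|$. For vertices $a_1,\dots,a_n$ and $I\subseteq[n]$, let $a_I:=\{a_i:i\in I\}$.

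**Definition 3.1.** A *ruler of order $n$* in $G$ is a path $P$ together with distinct vertices $a_1,\dots,a_n$, its *marks*, such that

- $P$ runs from $a_1$ to $a_n$ and visits the marks in this order, and
- $a_I\approx a_J$ for all intervals $I,J\subseteq[n]$ with $|I|=|J|$.

The paths witnessing the second condition may meet $P$ in any way.

**Theorem 3.2.** *Given $n\ge1$ and a graph $G$ with $\operatorname{tw}(G)\ge 4n$, one can find a ruler of order $n$ in $G$ in deterministic polynomial time.*

The proof needs one lemma. A separation $(A,B)$ *splits* a set $W$ if
$$|A\cap B|<\min\{|W\cap A|,\,|W\cap B|\}.$$
When Theorem 2.1 is applied to two subsets of $W$, any separation that it returns splits $W$.

**Lemma 3.3.** *Given $G$ and $W\subseteq V(G)$ with $|W|=2n\ge 2$, one can find in polynomial time either a ruler of order $n$ or a separation of $G$ that splits $W$.*

*Proof.* Run depth-first search on $G$, restarting at an unvisited vertex whenever the stack is empty. At every moment, each vertex is unvisited, on the stack, or finished. The stack forms a path, possibly empty, and no finished vertex has an unvisited neighbour.

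Vertices are finished one at a time, so we can stop when exactly $n$ vertices of $W$ are finished. Let $X$ be the set of these vertices, let $Y:=W\setminus X$, and let $P$ be the path on the stack. Every path from $X$ to $Y$ meets $P$, because its first unfinished vertex has a finished neighbour and so is on the stack.

We now apply Theorem 2.1 several times, always to subsets of $W$. If it ever returns a separation, we are done, so assume that it always returns paths.

First we obtain $n$ disjoint paths from $X$ to $Y$. Cut each at its first vertex on $P$. Name these vertices $a_1,\dots,a_n$ in their order along $P$, and let $x_i\in X$ be the start of the path ending in $a_i$. Then $a_I\sim x_I$ for all $I\subseteq[n]$.

Next apply Theorem 2.1 to $x_I$ and $x_J$, for each of the at most $n^3$ pairs of non-empty intervals $I,J\subseteq[n]$ of equal size. This gives
$$a_I\sim x_I\sim x_J\sim a_J .$$
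Hence the subpath of $P$ from $a_1$ to $a_n$, with these marks, is a ruler. □

*Proof of Theorem 3.2.* We describe a recursive procedure whose input is a pair $(U,S)$ with $S\subseteq U\subseteq V(G)$ and $|S|<2n$. It either halts the whole computation with a ruler of order $n$ in $G$, or returns a rooted tree-decomposition of $G[U]$ whose bags have size at most $4n$ and whose root bag contains $S$.

If $|U|\le 2n$, return the single bag $U$. Otherwise choose $W$ with $S\subsetneq W\subseteq U$ and $|W|=2n$, and apply Lemma 3.3 to $W$ in the whole graph $G$. If it finds a ruler, halt. If it finds a separation $(A,B)$ that splits $W$, put
$$Z:=U\cap A\cap B,\qquad S_A:=(W\cap A)\cup Z,\qquad S_B:=(W\cap B)\cup Z .$$
As $S_A=(W\setminus B)\cup Z$, we have
$$|S_A|\le |W|-|W\cap B|+|A\cap B|<2n,$$
and likewise $|S_B|<2n$. Call the procedure on $(U\cap A,S_A)$ and on $(U\cap B,S_B)$. If both calls return decompositions, join their roots to a new root with bag $W\cup Z=S_A\cup S_B$. This bag contains $S$ and has size less than $4n$.

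The result is a tree-decomposition of $G[U]$. Indeed, every vertex and every edge of $G[U]$ lies within $U\cap A$ or $U\cap B$. A vertex occurring in both decompositions lies in $Z$, and hence in the new bag. A vertex of the new bag that occurs in one of the two decompositions lies in the corresponding set $S_A$ or $S_B$, and hence in the root bag of that decomposition.

For the running time, note that $(U\cap A)\setminus S_A$ and $(U\cap B)\setminus S_B$ are disjoint subsets of $U\setminus W$, and that $|U\setminus W|<|U\setminus S|$. By induction on $|U\setminus S|$, the procedure terminates after at most $|U\setminus S|$ applications of Lemma 3.3.

The call on $(V(G),\varnothing)$ therefore takes polynomial time. Since $\operatorname{tw}(G)\ge4n$, it cannot return a decomposition, so it finds a ruler. □

## 4 Defining words in graphs of large tree-width

Let blue be an edge colour in $\Gamma$, and let $C_0,C_1\in\Gamma$ be two vertex colours. Fix an alphabet and identify it with $[s-1]$, where $s\ge2$. We encode the letter $j$ by the block of bits $1^j0^{s-j}$, and a word by the concatenation of its blocks.

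Let $w$ be a non-empty word and let $G$ be a graph with a ruler $(P,a_1,\dots,a_n)$ of order $n=s|w|$. Define a colouring $G_w$ of $G$ as follows. The edges of $P$ are blue. The mark $a_i$ has colour $C_b$, where $b$ is the $i$-th bit of the code of $w$. Nothing else is coloured.

**Lemma 4.1.** *For every sentence $\varphi\in\mathrm{MSO}[D]$ over this alphabet there is a sentence $\varphi^*\in\mathrm{MSO}_2$ such that, for all $w$ and $G_w$ as above, $G_w\models\varphi^*$ exactly when $w\models\varphi$.*

*Proof.* We define the word $w$, together with $D$, inside $G_w$. The formulas depend only on $s$. Let $\operatorname{conn}(F,x,y)$ say that every vertex set that contains $x$ and is closed under the edges in $F$ also contains $y$. It expresses that $x$ and $y$ lie in the same component of $(V(G),F)$.

*The relations $\sim$ and $\approx$.* We claim that $X\sim Y$ is expressed by
$$\exists F\,\big(\forall x\in X\ \exists^{=1}y\in Y\ \operatorname{conn}(F,x,y)\ \wedge\ \forall y\in Y\ \exists^{=1}x\in X\ \operatorname{conn}(F,x,y)\big).$$
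The formula says that each component of $(V(G),F)$ meeting $X\cup Y$ contains exactly one vertex of $X$ and exactly one of $Y$. If this holds, a path within each such component gives $X\sim Y$. Conversely, if $X\sim Y$, then each of the witnessing paths contains exactly one vertex of each set, and we take their edges for $F$. It follows that $\approx$ is definable too.

*The order of the marks.* The marks are the coloured vertices. The code of $w$ begins with $1$ and ends with $0$, so $a_1$ is the unique vertex of colour $C_1$ incident with exactly one blue edge. For marks $x,y$, the order along $P$ is given by
$$x\le y\ \Longleftrightarrow\ \text{every set $F$ of blue edges with } \operatorname{conn}(F,a_1,y)\text{ satisfies }\operatorname{conn}(F,a_1,x).$$
In particular, the set $[x,x']$ of marks $z$ with $x\le z\le x'$ is definable.

*Positions and letters.* Represent position $i$ of $w$ by $a_{s(i-1)+1}$, the first mark of its block. The representatives are exactly the marks of colour $C_1$ not immediately preceded by a mark of colour $C_1$. A representative carries the letter $j$ when the $s$ consecutive marks starting there spell $1^j0^{s-j}$. Both conditions are definable from the order.

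*The predicate $D$.* For representatives $x,x',y,y'$ we use
$$x\le x'\ \wedge\ y\le y'\ \wedge\ [x,x']\approx[y,y'] .$$
If the two intervals have the same size, then $\approx$ holds by the definition of a ruler. If their sizes differ, then $\approx$ fails, since it always implies equal cardinality. The representatives of positions $i\le i'$ span $s(i'-i)+1$ marks, so the formula defines $D$.

To obtain $\varphi^*$, restrict all quantifiers of $\varphi$ to representatives and replace the order, the letter predicates and $D$ by these definitions. □

## 5 Putting it all together

The reduction needs only the following property of the class. For $\varepsilon>0$, call $\mathcal C$ *$\varepsilon$-wide* if, given $t$, one can compute in time $2^{O(t^\varepsilon)}$ a graph in $\mathcal C$ of tree-width at least $t$.

**Theorem 5.1.** *Let $\mathcal C$ be $\varepsilon$-wide and closed under colourings. If $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP, then for every odd $r$, instances of $\Sigma_r$-SAT of length $m$ can be decided in time $2^{O(m^\varepsilon)}$.*

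*Proof.* The alphabet of $\Sigma_r$-SAT has $2r+3$ letters, so let $s:=2r+4$. Given an instance $w$ of length $m$, compute $G\in\mathcal C$ with $\operatorname{tw}(G)\ge4sm$. The time taken, and hence also $|G|$, is $2^{O(m^\varepsilon)}$.

Find a ruler of order $sm$ by Theorem 3.2 and form $G_w$, which lies in $\mathcal C$. By Lemmas 2.3 and 4.1, $w$ is true exactly when $G_w\models\varphi_r^*$. The sentence $\varphi_r^*$ is fixed, so the XP algorithm decides this in time polynomial in $|G|$. The total time is $2^{O(m^\varepsilon)}$. □

*Proof of the main theorem.* A class that is rich for $c>0$ is $(1/c)$-wide. To see this, let $d\ge1$ be the degree of $p$, so that $\operatorname{tw}(G_n)=\Theta(n^d)$. Given $t$, take $n:=K\lceil t^{1/d}\rceil$ for a large enough constant $K$. Then $t\le\operatorname{tw}(G_n)=O(t)$, and so
$$\log|G_n|<\operatorname{tw}(G_n)^{1/c}=O(t^{1/c}).$$
Thus $G_n$ is computed in time $2^{O(t^{1/c})}$.

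Part 2 is now Theorem 5.1 with $r=1$. For Part 1, let $L$ be in the polynomial-time hierarchy and let $\delta>0$. By Theorem 2.2, there are constants $r,k$ such that inputs to $L$ of length $m$ reduce in polynomial time to instances of $\Sigma_r$-SAT of length $O(m^k)$. Choosing $c\ge k/\delta$, Theorem 5.1 decides these in time $2^{O(m^\delta)}$. □

**Other forms of richness.** Suppose that we allow polynomial gaps, and ask only for $n\le\operatorname{tw}(G_n)\le p(n)$ with $p$ of degree $d$. The class is then $(d/c)$-wide, so Theorem 5.1 gives a sub-exponential algorithm for SAT whenever $c>d$. The corresponding condition in [15] is $c>84d$. The definitions in [15, 17] also require $G_n$ to be computable in time $2^{n^\varepsilon}$ for some $\varepsilon<1$. Such a class is $\varepsilon$-wide outright, so the conclusion for SAT holds with no condition on $c$ and $d$.

**The exponential-time hypothesis.** As in [14], we have measured time by input length. The conclusion of Part 2 also refutes the exponential-time hypothesis, which counts variables. For each $\delta>0$, the sparsification lemma [13] turns a 3-CNF formula with $N$ variables, in time $2^{\delta N}N^{O(1)}$, into an equivalent disjunction of at most $2^{\delta N}$ 3-CNF formulas with $O(N)$ clauses each. These have length $O(N\log N)$, so for $c>1$ they can all be decided in total time $2^{\delta N+o(N)}$.

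Finally, the lower bound does not extend to $c=1$. Tractable classes of nearly logarithmic tree-width go back to Makowsky and Mariño (see the discussion in [15]). For XP, a padding argument gives the exact endpoint.

**Proposition 5.2.** *There is a class $\mathcal C$, closed under colourings and rich for $1$, such that $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP.*

*Proof.* Bounded-degree expanders can be constructed in polynomial time [9] and have tree-width linear in their order [11]. Hence we can compute graphs $H_n$ with $O(n)$ vertices and edges and with $\operatorname{tw}(H_n)>n$. For large $n$, add isolated vertices to $H_n$ to obtain a graph $G_n$ with $2^n$ vertices. The class $\mathcal C$ of all colourings of these graphs is rich for $1$.

By the usual Ehrenfeucht–Fraïssé argument (see [19]), a sentence with $q$ quantifiers cannot distinguish between numbers of identically coloured isolated vertices above a threshold computable from $q$. Deleting the surplus leaves $O(n)+g(q)$ vertices and edges, for a computable $g$. Exhaustive evaluation then examines at most $2^{q(O(n)+g(q))}$ assignments. As $|G_n|=2^n$, this is an XP algorithm. □
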